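\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\baire}{\omega^\omega}
\newcommand{\cantor}{2^\omega}
\newcommand{\btree}{\omega^{<\omega}}
\newcommand{\gdelta}{\mathbf{G}_\delta}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\har}{\upharpoonright}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{corollary}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title{Canonization properties of ideals of closed sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $I$ be a $\sigma$-ideal generated by closed sets on a Polish space, and let $P_I$ be the forcing of $I$-positive Borel sets. We show that $P_I$ adds no Cohen reals if and only if every Borel function is constant or a topological embedding on a positive set. This answers a question of Sabok and Zapletal. The same hypothesis canonizes all orbit equivalence relations and all $K_\sigma$ equivalence relations, but not all Borel ones. We find the exact condition: $I$ has total canonization for analytic equivalence relations if and only if $P_I$ adds no $\omega$-block splitting real. No definability assumption on $I$ is used.
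\end{abstract}

\maketitle

\section{Introduction}

For a $\sigma$-ideal $I$ on a Polish space $X$, let $P_I$ be the poset of Borel sets not in $I$, ordered by inclusion, and let $I^*$ be the $\sigma$-ideal generated by the closed members of $I$. We ask how simple a Borel function, or an analytic equivalence relation, can be made by restricting it to an element of $P_I$, when $I$ is generated by closed sets.

Sabok and Zapletal \cite[Theorem 1.7]{sz} proved that for such $I$ each new real in a $P_I$-extension is a Cohen real or has the Borel degree of the generic point. Consequently, $P_I$ adds no Cohen reals exactly when every Borel function on a positive Borel set is 1-1 or constant on a smaller one. A classical proof of this dichotomy is due to Pol and Zakrzewski \cite{pz1}. The argument in \cite{sz} refines the topology, so it does not decide the following finer property.

\begin{definition}[\cite{sz}]
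The forcing $P_I$ \emph{adds one continuous degree} if every new real in its extension is sent to the generic point by a ground model homeomorphism between $\gdelta$ sets.
\end{definition}

By \cite[Theorem 1.2]{sz}, $P_{I^*}$ has this property whenever $P_I$ is proper and $\baire$-bounding. Question 7.4 of \cite{sz} asks whether, for ideals generated by closed sets, the absence of Cohen reals is enough. Our first result shows that it is.

\begin{theorem}\label{degrees}
Let $I$ be a $\sigma$-ideal generated by closed sets, let $B\in P_I$, and let $f$ be a Borel function from $B$ to a Polish space $Y$. There is an $I$-positive $\gdelta$ set $C\subseteq B$ such that one of the following holds:
\begin{itemize}
\item $f$ is constant on $C$,
\item $f\har C$ is a topological embedding,
\item for some continuous $\varphi:Y\to\R$, the set $C$ forces $\varphi(f(\dot g))$ to be a Cohen real, where $\dot g$ is the generic point.
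\end{itemize}
\end{theorem}

A function is 1-1 or constant when the equivalence relation that it induces is trivial. This leads to a notion studied by Kanovei, Sabok and Zapletal \cite{ksz}.

\begin{definition}
A $\sigma$-ideal $I$ has \emph{total canonization} for a class of equivalence relations if for every $B\in P_I$ and every relation $E$ on $B$ in the class there is $C\in P_I$, $C\subseteq B$, whose points are all $E$-equivalent or are pairwise $E$-inequivalent.
\end{definition}

\begin{theorem}\label{cohen}
For a $\sigma$-ideal $I$ generated by closed sets the following are equivalent:
\begin{enumerate}
\item $P_I$ adds no Cohen reals,
\item every Borel function from an element of $P_I$ to a Polish space is constant or a topological embedding on an $I$-positive $\gdelta$ set,
\item $P_I$ adds one continuous degree,
\item $I$ has total canonization for relations Borel reducible to orbit equivalence relations of Borel actions of Polish groups,
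\item $I$ has total canonization for relations Borel reducible to $K_\sigma$ equivalence relations.
\end{enumerate}
\end{theorem}

One would like to add to this list total canonization for all analytic equivalence relations. That turns out to be false, and the obstacle is a weakening of a Cohen real.

\begin{definition}
Let $2\leq r\leq\omega$. For $k<r$ and $u\in\baire$ put
$$N_{k,u}=\{c\in r^\omega:\ \forall n\ \exists i\in[n,n+u(n)]\ \ c(i)\neq k\}.$$
A real $c\in r^\omega$ in a generic extension is \emph{$r$-block splitting} if $c\notin N_{k,u}$ for all $k<r$ and all ground model $u\in\baire$.
\end{definition}

Thus $c$ takes each value $k<r$ on intervals whose lengths are not bounded by any ground model function of their left endpoints. The name is suggested by the block splitting families of Kamburelis and W\k{e}glorz \cite{kw}. The sets $N_{k,u}$ are closed and nowhere dense, so a Cohen real is $r$-block splitting. If $c$ is $r$-block splitting and $2\leq s<r$, then $n\mapsto\min(c(n),s-1)$ is $s$-block splitting. A $2$-block splitting real is an independent real, and the lengths of its constant stretches form an unbounded real.

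An equivalence relation is \emph{treeable} if its classes are the components of an acyclic Borel graph, which need not be locally countable. The next theorem is the main result of the paper.

\begin{theorem}\label{main}
For a $\sigma$-ideal $I$ generated by closed sets the following are equivalent:
\begin{enumerate}
\item $P_I$ adds no $\omega$-block splitting reals,
\item $I$ has total canonization for analytic equivalence relations,
\item $I$ has total canonization for treeable Borel equivalence relations.
\end{enumerate}
\end{theorem}

Neither Cohen reals nor $r$-block splitting reals for a finite $r$ can take the place of $\omega$-block splitting reals here, even for definable ideals.

\begin{proposition}\label{examples}
For each $2\leq r\leq\omega$ there is a $\mathbf{\Pi}^1_1$ on $\mathbf{\Sigma}^1_1$ $\sigma$-ideal $J_r$, generated by closed subsets of a Cantor space, such that $P_{J_r}$ adds an $r$-block splitting real and no Cohen reals. For finite $r$ it adds no $(r+1)$-block splitting reals.
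\end{proposition}

In particular, $J_\omega$ satisfies all clauses of Theorem \ref{cohen} and fails total canonization for a Borel equivalence relation. Next we pass from $I$ to $I^*$.

\begin{theorem}\label{transfer}
Let $I$ be an arbitrary $\sigma$-ideal on a Polish space.
\begin{enumerate}
\item If $P_I$ adds no Cohen reals, then $I^*$ satisfies all clauses of Theorem \ref{cohen}.
\item If $P_I$ adds no $2$-block splitting reals, then neither does $P_{I^*}$, and $I^*$ has total canonization for analytic equivalence relations.
\end{enumerate}
\end{theorem}

The first part contains Theorems 1.2 and 1.3 of \cite{sz} and does not assume properness. The second applies whenever $P_I$ is $\baire$-bounding or adds no independent reals.

The closest earlier results on equivalence relations are in \cite[Section 6.1]{ksz}. They include total canonization for calibrated $\sigma$-ideals generated by a coanalytic family of compact sets. The book also treats the Miller ideal, and special classes of relations such as those classifiable by countable structures. Recall that $I$ is \emph{calibrated} if for every compact $K\notin I$ and all compact $K_n\in I$ the set $K\setminus\bigcup_nK_n$ has a compact subset not in $I$. We recover the theorem on calibrated ideals without the definability assumption.

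\begin{corollary}
Every calibrated $\sigma$-ideal generated by closed subsets of a compact metrizable space has total canonization for analytic equivalence relations.
\end{corollary}

Section \ref{sec:degrees} proves Theorem \ref{degrees}. Section \ref{sec:canon} contains the positive results on equivalence relations and the proof of Theorem \ref{cohen}. In Section \ref{sec:tree} we turn an $\omega$-block splitting real into a treeable relation, which completes Theorem \ref{main}, and we prove Proposition \ref{examples}. Theorem \ref{transfer} and the Corollary are proved in Section \ref{sec:closure}.

\section{Notation and preliminaries}

We use \cite{kechris} for descriptive set theory and \cite{zapletal} for idealized forcing. We write $[s]$ for the basic open subset of $\baire$ given by $s\in\btree$, $[T]$ for the set of branches of a tree $T$, and $T\har s$ for the tree of nodes of $T$ comparable with $s$. The $E$-saturation of $A$ is $[A]_E$. The symbol $\Omega$ denotes the Cantor space $\{z\in\baire:\forall m\ z(m)\leq m\}$.

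Elements of $P_I$ are called \emph{conditions}. For any $\sigma$-ideal $I$, a ground model Borel set is in the generic filter if and only if it contains the generic point \cite[Section 2.1]{zapletal}. Unless stated otherwise, $I$ is generated by closed subsets of $X$. A nonempty $\gdelta$ set $G\subseteq X$ is \emph{$I$-perfect} if none of its nonempty relatively open subsets is in $I$. We use two known facts.

\begin{itemize}
\item Every $I$-positive analytic set has an $I$-perfect subset (Solecki \cite{solecki}).
\item $P_I$ is proper \cite[Section 4.1]{zapletal}. Hence, if families $\mathcal D_n$ of conditions are dense below $B$, then some condition $C\subseteq B$ is covered, for each $n$, by countably many members of $\mathcal D_n$. Also, every real in the extension is the image of the generic point under a ground model Borel function \cite[Sections 2.2 and 2.3]{zapletal}.
\end{itemize}

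If $G$ is $I$-perfect, then its subsets in $I$ are meager in $G$. So nonempty open subsets and dense $\gdelta$ subsets of $G$ are $I$-perfect, and every Borel function on a condition is continuous on some $I$-perfect set.

Let $G$ be $I$-perfect. A continuous $f:G\to\cantor$ \emph{reads a Cohen real} if $f^{-1}(N)\in I$ for each closed nowhere dense $N$. A continuous $c:G\to r^\omega$ \emph{reads an $r$-block splitting real} if $c^{-1}(N_{k,u})\in I$ for all $k<r$ and $u\in\baire$. By the facts above, $P_I$ adds a real of either kind, below some condition, if and only if some function reads one. Note that a compact subset of $r^\omega$ is contained in $N_{k,u}$ for some $u$ if and only if none of its elements is eventually equal to $k$. In particular, a function reading an $r$-block splitting real has all fibers in $I$.

\begin{lemma}\label{half}
If $P_I$ adds a Cohen real, then some function which reads a Cohen real is neither constant nor 1-1 on any condition.
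\end{lemma}

\begin{proof}
Identify $\cantor$ with its square and let $(f_0,f_1)$ read a Cohen real. Then $f_0$ reads one too, so its fibers are in $I$. If $f_0$ is 1-1 on a Borel set $C$, then the analytic set $(f_0,f_1)''C$ has at most one point in each vertical section. It is meager by the Kuratowski--Ulam theorem, so $C\in I$.
\end{proof}

All our fusion arguments take the following standard form.

\begin{lemma}\label{scheme}
Let $G_t\subseteq X$, for $t\in\btree$, be nonempty $\gdelta$ sets with complete compatible metrics $d_t$. Suppose that for each $t$ the sets $G_{t^\smallfrown n}$ are pairwise disjoint subsets of $G_t$, of $d_s$-diameter at most $2^{-|t|}$ for all $s\subseteq t$. Then $\{\pi(b)\}=\bigcap_nG_{b\har n}$ defines a continuous injection $\pi:\baire\to X$, and its range $C$ is Borel. If countably many closed sets cover $C$, then one of them meets $G_t$ for all $t$ extending some fixed $s$.
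\end{lemma}

\begin{proof}
Points $x_n\in G_{b\har n}$ form, from some index on, a $d_s$-Cauchy sequence for each $s\subseteq b$. So their limit lies in every such $G_s$. Uniqueness and continuity follow from the bound on diameters, and injectivity from disjointness. An injective continuous image of $\baire$ is Borel. The last assertion is the Baire category theorem applied to the $\pi$-preimages of the closed sets.
\end{proof}

We also use the fact that any sequence of nonempty perfect subsets $Z_i$ of a Polish space has pairwise disjoint Cantor subsets $K_i\subseteq Z_i$. Indeed, among uncountably many disjoint Cantor sets, all but countably many meet every $Z_l$ in a relatively nowhere dense set. So one can recursively choose $K_i\subseteq Z_i\setminus\bigcup_{j<i}K_j$ with this property.

\section{Continuous degrees}\label{sec:degrees}

Let $G$ be $I$-perfect and let $f:G\to Y$ be continuous. Fix compatible metrics on $X$ and on the Polish space $Y$.

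\begin{definition}
An \emph{anchor} for a nonempty relatively open set $V\subseteq G$ is a pair $(L,N)$ of nonempty sets $L\subseteq X$ and $N\subseteq Y$ such that
\begin{itemize}
\item $N$ is closed and $f^{-1}(N)$ is nowhere dense in $G$,
\item each point of $L$ is the limit of a sequence of points $x_j\in V$ with $\dist(f(x_j),N)\to0$.
\end{itemize}
\end{definition}

The first requirement holds whenever $N$ is closed and $f^{-1}(N)\in I$. The next lemma is a variant of the Hurewicz systems of Solecki \cite{solecki} and of Pol and Zakrzewski \cite[Section 2]{pz2}.

\begin{lemma}\label{fusion}
Suppose that for each nonempty open $V\subseteq G$ and each $m<\omega$ we are given an anchor $(L(V,m),N(V,m))$ for $V$. Then there is a $\gdelta$ set $C\subseteq G$ such that
\begin{enumerate}
\item[(i)] $f\har C$ is a topological embedding,
\item[(ii)] if countably many closed sets cover $C$, then one of them contains, for all but finitely many $m$, a set of the form $L(V,m)$,
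\item[(iii)] each point of $\cl(f''C)\setminus f''C$ lies in some $N(V,m)$.
\end{enumerate}
In particular, $C$ is a condition if all sets $L(V,m)$ are $I$-positive.
\end{lemma}

\begin{proof}
We build open sets $G_t\subseteq G$ as in Lemma \ref{scheme}, starting with $G_\emptyset=G$. Given $G_t$, let $(L_t,N_t)=(L(G_t,|t|),N(G_t,|t|))$. List a countable dense subset of $L_t$ as $\langle a_n:n<\omega\rangle$, with each point repeated infinitely often, and put $\varepsilon_0=1$. Given $\varepsilon_n>0$, the set
$$\{x\in G_t:\ \dist(x,a_n)<2^{-n},\ \dist(f(x),N_t)<\varepsilon_n\}$$
is nonempty and open in $G$, so it contains a point $x$ with $f(x)\notin N_t$. Choose a positive $\varepsilon_{n+1}$ smaller than $2^{-n}$ and $\dist(f(x),N_t)$. Let $G_{t^\smallfrown n}$ be a neighborhood of $x$ inside the displayed set, small enough for Lemma \ref{scheme}, which $f$ maps into
$$O_{t^\smallfrown n}=\{y\in Y:\varepsilon_{n+1}<\dist(y,N_t)<\varepsilon_n\}.$$
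For a fixed $t$ the open sets $O_{t^\smallfrown n}$ are pairwise disjoint. Let $\pi$ and $C$ be given by Lemma \ref{scheme}.

The map $f\circ\pi$ is a continuous injection, and it sends $[t]$ onto the relatively open set $f''C\cap\bigcap_{\emptyset\neq s\subseteq t}O_s$. Hence it is an embedding, and so are $\pi$ and $f\har C$. This gives (i) and shows that $C$ is $\gdelta$. A closed set which meets every $G_{t^\smallfrown n}$ contains $L_t$, so (ii) follows from Lemma \ref{scheme}.

For (iii), let $y\in\cl(f''C)$ be outside all sets $N_t$. If $y$ is in the closure of $(f\circ\pi)''[t]$, then it is in the closure of $(f\circ\pi)''[t^\smallfrown n]$ for some $n$, because $\varepsilon_n\to0$. This produces a branch $b$, and $y=f(\pi(b))$ by continuity.
\end{proof}

When anchors are missing, the following lemma produces a Cohen real.

\begin{lemma}\label{onto}
Let $Z_i$, $i<\omega$, be nonempty perfect subsets of a Polish space $Y$. There is a continuous $\varphi:Y\to\R$ such that every $\varphi''Z_i$ has nonempty interior.
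\end{lemma}

\begin{proof}
Take disjoint Cantor sets $K_i\subseteq Z_i$ and put $\varphi_{-1}=0$. Given $\varphi_{i-1}$, replace $K_i$ by a smaller Cantor set on which $\varphi_{i-1}$ takes values in a closed interval of length $2^{-i}$. Let $\psi$ map $K_i$ continuously onto this interval. By the Tietze theorem there is a continuous $\varphi_i$ with $|\varphi_i-\varphi_{i-1}|\leq2^{-i}$ which agrees with $\psi$ on $K_i$ and with $\varphi_{i-1}$ on $\bigcup_{j<i}K_j$. The uniform limit of the $\varphi_i$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{degrees}]
We may assume that all fibers of $f$ are in $I$. Take an $I$-perfect $G\subseteq B$ on which $f$ is continuous. For $U$ in a countable base of nonempty open subsets of $G$, put $Z_U=\cl(f''U)$. Each $Z_U$ is perfect, since the preimage of an isolated point of $Z_U$ would have nonempty interior in $G$.

\noindent\textbf{Case 1}. There is a nonempty open $V\subseteq G$ such that, for every condition $L\subseteq V$, the set $\cl(f''L)$ contains some $Z_U$. Apply Lemma \ref{onto} to the sets $Z_U$ to get $\varphi$. Then $(\varphi\circ f)''L$ is somewhere dense for every condition $L\subseteq V$. So $V$ forces $\varphi(f(\dot g))$ out of every ground model closed nowhere dense set, and we take $C=V$.

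\noindent\textbf{Case 2}. Every nonempty open $V\subseteq G$ contains a condition $L$ such that $N=\cl(f''L)$ contains no $Z_U$. Then the closed set $G\cap f^{-1}(N)$ contains no $U$, so it is nowhere dense in $G$. Hence $(L,N)$ is an anchor for $V$, as witnessed by constant sequences. Lemma \ref{fusion} gives a $\gdelta$ condition on which $f$ is an embedding.
\end{proof}

\section{Canonization}\label{sec:canon}

In this section $E$ is an analytic equivalence relation on a condition $B$. A class which is not in $I$ contains a condition, and then $E$ is canonized. So we assume throughout that all classes are in $I$. Then every $I$-perfect $G\subseteq B$ has no isolated points, and $E\cap G^2$ is meager in $G^2$ by the Kuratowski--Ulam theorem.

\begin{lemma}\label{saturation}
Suppose that for every $I$-perfect $G\subseteq B$ and every condition $A\subseteq G$ there is a condition $C\subseteq A$ such that $[C]_E\cap G$ is meager in $G$. Then some condition below $B$ consists of pairwise inequivalent points.
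\end{lemma}

\begin{proof}
We build $I$-perfect sets $G_t\subseteq B$ as in Lemma \ref{scheme}. Given $G_t$, let $\{V_n:n<\omega\}$ be a base of nonempty open subsets of $G_t$, of $d_s$-diameter at most $2^{-|t|}$ for $s\subseteq t$. By induction on $n$ choose an $I$-perfect set
$$G_{t^\smallfrown n}\subseteq V_n\setminus\bigcup_{i<n}[G_{t^\smallfrown i}]_E$$
whose saturation meets $G_t$ in a meager set. This is possible because the set on the right is comeager in $V_n$ and therefore contains a condition.

Distinct points of the resulting Borel set lie in $G_{t^\smallfrown i}$ and $G_{t^\smallfrown n}$ for some $t$ and $i\neq n$, so they are inequivalent. A closed set which meets all $G_{t^\smallfrown n}$ contains $G_t$ and so is not in $I$. By Lemma \ref{scheme}, the resulting set is a condition.
\end{proof}

The next lemma lets us read reals off sets whose products avoid a dense open set.

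\begin{lemma}\label{coding}
Let $Y$ be a nonempty Polish space without isolated points, and let $F_0\subseteq F_1\subseteq\cdots$ be closed nowhere dense subsets of $Y^2$. There are open sets $O_{m,i}\subseteq Y$, for $i\leq m<\omega$, such that
\begin{enumerate}
\item[(a)] $(O_{m,i}\times O_{m,j})\cap F_m=\emptyset$ whenever $i\neq j$,
\item[(b)] for any points $z_l\in\Omega$ and numbers $m_l\geq l$, the open sets
$$H_l=\bigcap_{l\leq m\leq m_l}O_{m,z_l(m)}$$
have the property that $\bigcup_{l\geq k}H_l$ is dense for every $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Mycielski's theorem \cite{mycielski}, there is a set $M\subseteq Y$ which has a Cantor subset inside every nonempty open set, such that no pair of distinct points of $M$ is in $\bigcup_mF_m$. Let $\langle V_l:l<\omega\rangle$ list a base of nonempty open sets, each infinitely often. Choose embeddings $e_l:\Omega\to M\cap V_l$ with pairwise disjoint ranges. For a fixed $m$, the compact sets
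$$\{e_l(z):l\leq m,\ z(m)=i\},\qquad i\leq m,$$
are pairwise disjoint subsets of $M$. The product of any two distinct ones misses the closed set $F_m$, so they have open neighborhoods $O_{m,i}$ satisfying (a). For (b), note that $e_l(z_l)\in H_l\cap V_l$.
\end{proof}

\begin{proposition}\label{analytic}
If $P_I$ adds no $\omega$-block splitting reals, then some condition below $B$ consists of pairwise inequivalent points.
\end{proposition}

\begin{proof}
Otherwise Lemma \ref{saturation} gives an $I$-perfect $G\subseteq B$ and a condition $A\subseteq G$ such that $[C]_E\cap G$ is nonmeager in $G$ for every condition $C\subseteq A$. We show that $A$ forces the existence of an $\omega$-block splitting real.

Cover $E\cap G^2$ by an increasing sequence of closed nowhere dense sets $F_m\subseteq G^2$, and let $O_{m,i}$ be given by Lemma \ref{coding} with $Y=G$. Fix continuous $p,q:\baire\to G$ such that the range of $(p,q)$ is $E\cap G^2$. By symmetry and transitivity,
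\begin{equation}\label{transitive}
q(z)=q(z')\ \Longrightarrow\ (p(z),p(z'))\in\bigcup_mF_m.
\end{equation}
For $s\in\btree$ and $C\subseteq A$ write $R(s,C)=p''([s]\cap q^{-1}(C))$. Say that a condition $C\subseteq A$ \emph{carries} $s$ if $R(s,C')$ is nonmeager in $G$ for every condition $C'\subseteq C$. Thus $A$ carries the empty sequence.

\begin{claim}\label{carry}
If $C$ carries $s$ and $D\subseteq G$ is open dense, then some condition below $C$ carries a proper extension $t$ of $s$ with $p''[t]\subseteq D$.
\end{claim}

Let $S$ be the set of all proper extensions $t$ of $s$ with $p''[t]\subseteq D$. If the claim fails, then for each $t\in S$ the conditions $C'$ with $R(t,C')$ meager are dense below $C$. By properness there is a condition $C^*\subseteq C$ which is covered, for each $t\in S$, by countably many such $C'$. So $R(t,C^*)$ is meager for all $t\in S$. By continuity of $p$,
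$$R(s,C^*)\subseteq(G\setminus D)\cup\bigcup_{t\in S}R(t,C^*).$$
Hence $R(s,C^*)$ is meager, a contradiction. This proves the claim.

Now let $g\in A$ be generic and work in the extension. Let $T$ be the set of all $s$ which are carried, in the ground model, by some condition containing $g$. It is a nonempty tree. By Claim \ref{carry} and genericity, $T$ has no terminal nodes, and for each $s\in T$ the set $p''[T\har s]$ meets every ground model open dense subset of $G$.

If $C$ carries $s$, then $C\setminus\cl(q''[s])$ is in $I$, since otherwise it would be a condition $C'$ with $R(s,C')=\emptyset$. Hence $g\in\cl(q''[s])$ for every $s\in T$, and by continuity $q(z)=g$ for every $z\in[T]$. The implication \eqref{transitive} and Lemma \ref{coding}(a) are $\mathbf{\Pi}^1_1$ statements, so they remain true in the extension. It follows that $[T]^2$ is covered by the closed sets $(p\times p)^{-1}(F_m)$.

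Put $t_{-1}=\emptyset$. Applying the Baire category theorem to $[T\har t_{i-1}]^2$, choose recursively $s_i,t_i\in T$ extending $t_{i-1}$ and numbers $k_i$ such that
$$p''[T\har s_i]\times p''[T\har t_i]\subseteq F_{k_i}.$$
The sets $K_i=p''[T\har s_i]$ then satisfy $K_j\times K_i\subseteq F_{k_j}$ for $j<i$. Define $c(m)$ to be the least $i\leq m$ such that $K_i$ meets $O_{m,i}$, or $0$ if there is none.

We check that $c$ is $\omega$-block splitting. Fix $i<\omega$ and a ground model $u\in\baire$. Let $k$ exceed $i$ and all $k_j$ with $j<i$. By Lemma \ref{coding}(b), with $z_l(m)=\min(m,i)$, the ground model open set
$$\bigcup_{l\geq k}\ \bigcap_{l\leq m\leq l+u(l)}O_{m,i}$$
is dense, so $K_i$ meets it. Thus for some $l\geq k$ the set $K_i$ meets $O_{m,i}$ for all $m\in[l,l+u(l)]$. For these $m$ and for $j<i$ we have $K_j\times K_i\subseteq F_m$, so $K_j$ misses $O_{m,j}$ by (a). Hence $c$ equals $i$ on $[l,l+u(l)]$, that is, $c\notin N_{i,u}$.
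\end{proof}

For two large classes of relations the same coding yields a Cohen real.

\begin{proposition}\label{orbit}
Suppose that $P_I$ adds no Cohen reals, and that $E$ is Borel reducible to a $K_\sigma$ equivalence relation or to the orbit equivalence relation of a Borel action of a Polish group. Then some condition below $B$ consists of pairwise inequivalent points.
\end{proposition}

\begin{proof}
Let $\rho:B\to W$ be the reduction, with $W$ Polish, and fix an $I$-perfect $G\subseteq B$. We find a Borel $h:B\to\Omega$ such that $[h^{-1}(N)]_E\cap G$ is meager in $G$ for every closed nowhere dense $N\subseteq\Omega$. This suffices by Lemma \ref{saturation}, because in the absence of Cohen reals every condition $A\subseteq G$ meets some such $h^{-1}(N)$ in a condition.

In both cases we apply Lemma \ref{coding} to suitable $Y$ and $F_m$. Given a closed nowhere dense $N\subseteq\Omega$, we then choose $z_l\in\Omega$ and $m_l\geq l$ such that no element of $N$ agrees with $z_l$ on $[l,m_l]$. This is possible since elements of $\Omega$ have only finitely many initial segments of length $l$. With $H_l$ as in Lemma \ref{coding}(b), the set $H=\bigcap_k\bigcup_{l\geq k}H_l$ is a dense $\gdelta$ in $Y$.

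\medskip
\noindent\textbf{Case 1}. The relation on $W$ is an increasing union of compact sets $R_m$. Let $Y\subseteq G$ be a dense $\gdelta$ on which $\rho$ is continuous, and put
$$F_m=\{(y,y')\in Y^2:\exists w\ \ (\rho(y),w)\in R_m\text{ and }(\rho(y'),w)\in R_m\}.$$
This set is closed and contained in $E$, hence nowhere dense. By (a), for each $m$ the analytic sets
$$\{x\in B:\exists y\in O_{m,i}\ \ (\rho(y),\rho(x))\in R_m\},\qquad i\leq m,$$
are pairwise disjoint. By the Luzin separation theorem there is a Borel $h:B\to\Omega$ such that $h(x)(m)=i$ on the $i$-th of these sets.

Suppose that $y\in H$ and $x\mathrel Ey$. Pick $k$ with $(\rho(y),\rho(x))\in R_k$ and then $l\geq k$ with $y\in H_l$. Then $h(x)$ agrees with $z_l$ on $[l,m_l]$, so $h(x)\notin N$. Thus $[h^{-1}(N)]_E$ misses $H$.

\medskip
\noindent\textbf{Case 2}. The relation on $W$ is induced by a Borel action of a Polish group $\Gamma$. Define $\theta:\Gamma\times G\to W$ by $\theta(\gamma,y)=\gamma\rho(y)$. Call a subset of $W$ \emph{null} if its $\theta$-preimage is meager. The null sets form a $\Gamma$-invariant $\sigma$-ideal. It contains every orbit, since $E$-classes are meager in $G$.

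We first realize this ideal as a meager ideal. For each nonempty basic open $O\subseteq\Gamma\times G$, the Borel sets $S\subseteq W$ with $\theta^{-1}(S)$ comeager in $O$ are closed under countable intersections. By the countable chain condition there is a least one modulo null sets, say $S_O$. It is not null, and every non-null Borel set contains some $S_O$ modulo a null set.

Fix a countable dense subgroup $\Delta$ of $\Gamma$. Refining the topology of $W$ countably many times \cite[Section 13.A]{kechris}, we obtain a countable $\Delta$-invariant algebra of Borel sets which includes all $S_O$ and is a base of a Polish topology with the same Borel sets. Let $Y$ be $W$, in this topology, with all null members of the algebra removed. Then $Y$ is a Polish space on which $\Delta$ acts by homeomorphisms, $W\setminus Y$ is null, and no nonempty open subset of $Y$ is null.

If a closed set $Z\subseteq Y$ is not null, then for some $O$ the open set $(S_O\cap Y)\setminus Z$ is null, hence empty, and so $Z$ has nonempty interior. Therefore meager subsets of $Y$ are null. Conversely, a null Borel subset of $Y$ is meager, for otherwise some nonempty open set would be null.

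Orbits are Borel \cite[Theorem 15.14]{kechris} and null. So $Y$ has no isolated points, and the orbit relation is meager in $Y^2$ by the Kuratowski--Ulam theorem. Cover it by a countable family of closed nowhere dense subsets of $Y^2$ which is invariant under the maps $(v,v')\mapsto(v,\eta v')$ for $\eta\in\Delta$. Let $F_m$ be the union of the first $m+1$ members of this family.

Let $W^*$ be the Borel set of all $w$ such that $\gamma w\in Y$ for comeagerly many $\gamma$. We claim that for each $w\in W^*$ there are a nonempty basic open $U\subseteq\Gamma$ and a number $k$ such that
\begin{equation}\label{homogeneous}
(\gamma w,\gamma'w)\in F_k\quad\text{for comeagerly many }(\gamma,\gamma')\in U\times U.
\end{equation}
Indeed, by the Baire category theorem there are $j$ and a nonempty open box $U_0\times U_1$ in which comeagerly many pairs satisfy $(\gamma w,\gamma'w)\in F_j$. Choose $\eta\in\Delta$ and a nonempty basic $U\subseteq U_0\cap\eta U_1$. Then $(\gamma w,\eta^{-1}\gamma'w)\in F_j$ for comeagerly many pairs in $U\times U$. By the invariance of our family, \eqref{homogeneous} holds for some $k$.

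Let $(U_w,k_w)$ be the first pair satisfying \eqref{homogeneous} in a fixed enumeration. Let $h_0(w)(m)$ be the least $i\leq m$ such that $\{\gamma\in U_w:\gamma w\in O_{m,i}\}$ is nonmeager. Put $h_0(w)(m)=0$ if there is no such $i$ or if $w\notin W^*$. For $m\geq k_w$ there is at most one such $i$, by \eqref{homogeneous} and (a). Category quantifiers preserve Borel sets \cite[Theorem 16.1]{kechris}, so $h=h_0\circ\rho$ is Borel.

The set $W\setminus H$ is null. Hence comeagerly many $y\in G$ satisfy $\gamma\rho(y)\in H$ for comeagerly many $\gamma$. Take such a $y$, let $x\mathrel Ey$, and put $w=\rho(x)$. Since $w$ is in the orbit of $\rho(y)$, we have $\gamma w\in H$ for comeagerly many $\gamma$. So $w\in W^*$, and for some $l\geq k_w$ the set $\{\gamma\in U_w:\gamma w\in H_l\}$ is nonmeager. Then $h(x)$ agrees with $z_l$ on $[l,m_l]$, and $h(x)\notin N$. Thus $[h^{-1}(N)]_E\cap G$ is meager.
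\end{proof}

\begin{proof}[Proof of Theorem \ref{cohen}]
Theorem \ref{degrees} shows that (1) implies (2). Every real in the extension is a Borel image of the generic point, and a homeomorphic image of a $\gdelta$ set is $\gdelta$, so (2) implies (3). By Proposition \ref{orbit}, (1) implies (4) and (5).

Suppose that (1) fails, and let $f$ be the function from Lemma \ref{half}. Then $f(\dot g)$ is a new real. If a ground model homeomorphism were forced to send it to $\dot g$, then $f$ would be 1-1 on a condition. So (3) fails. The relation $f(x)=f(y)$ is reducible to equality on $\cantor$, which is compact and is the orbit relation of the trivial group. So (4) and (5) fail too.
\end{proof}

\section{A treeable equivalence relation}\label{sec:tree}

We now prove the converse of Proposition \ref{analytic}. The values of a block splitting real will serve as pointers to other points of the space.

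\begin{proposition}\label{treeable}
Suppose that $c:G\to\baire$ reads an $\omega$-block splitting real. There is a treeable Borel equivalence relation on $G$ which has all classes in $I$, and such that every condition below $G$ contains two distinct equivalent points.
\end{proposition}

\begin{proof}
All singletons of $G$ are in $I$, because the fibers of $c$ are. Fix a compatible metric $d$ on $G$ and a dense sequence $\langle a_k:k<\omega\rangle$ in $G$. Define a Borel graph $\mathcal H$ on $G$ by joining distinct points $x,y$ if
$$\lim_{n\to\infty}\ \min\{\,d(a_{c(x)(n)},y),\ d(a_{c(y)(n)},x)\,\}=0.$$

\begin{claim}\label{sparse}
No finite subgraph of $\mathcal H$ has more edges than vertices.
\end{claim}

Let $\varepsilon>0$ be less than half of the least distance between two vertices of the subgraph. Take $n$ so large that the displayed minimum is below $\varepsilon$ for each of its edges. Then every edge can be oriented, say from $x$ to $y$, so that $d(a_{c(x)(n)},y)<\varepsilon$. The point $a_{c(x)(n)}$ is within $\varepsilon$ of at most one vertex, so at most one edge leaves $x$. This proves the claim.

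\begin{claim}\label{edge}
Every $I$-positive analytic subset of $G$ contains two adjacent points.
\end{claim}

It suffices to consider an $I$-perfect set $H\subseteq G$. Fix a complete compatible metric $d'\geq d$ on $H$. Let $U\subseteq H$ be nonempty and relatively open, and let $k<\omega$. Since $U$ is not contained in any $c^{-1}(N_{k,u})$, there is $n$ such that
\begin{equation}\label{runs}
\text{for every $m\geq n$ there is $x\in U$ with $c(x)$ equal to $k$ on $[n,m]$.}
\end{equation}
Any larger $n$ has the same property.

We choose nonempty open sets $U_i\subseteq H$ of $d'$-diameter less than $2^{-i}$, for $i\geq0$, and numbers $k_i,n_i$, for $i\geq1$. Start with disjoint $U_0$ and $U_1$, and put $n_0=0$. Given $U_{i-1}$ and $U_i$, proceed as follows.
\begin{itemize}
\item Choose $k_i$ with $a_{k_i}$ within $2^{-i}$ of a point of $U_{i-1}$.
\item Choose $n_i>n_{i-1}$ satisfying \eqref{runs} for $U_i$ and $k_i$.
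\item Choose $U_{i+1}$ with closure in $H$ contained in $U_{i-1}$. If $i\geq2$, require also that $c(x)$ equals $k_{i-1}$ on $[n_{i-1},n_i]$ for all $x\in U_{i+1}$.
\end{itemize}
The last requirement can be met by the choice of $n_{i-1}$ and the continuity of $c$.

The sets $U_{2j}$ shrink to a point of $H$, and the sets $U_{2j+1}$ shrink to a different one. Let $i\geq1$ and $n\in[n_i,n_{i+1}]$. One of the two points, say $x$, is in $U_{i+2}$, and the other, $y$, is in $U_{i-1}$. Thus $c(x)(n)=k_i$ and $d(a_{k_i},y)<3\cdot2^{-i}$. Hence the two points are adjacent, which proves the claim.

By Claim \ref{sparse}, each finite connected subgraph of $\mathcal H$ has at most one cycle. So each component of $\mathcal H$ has at most one cycle, and any two points are joined by at most two simple paths. By the Luzin--Novikov theorem, the connectedness relation $E$ of $\mathcal H$ is Borel. By the same theorem, the edges which are least on some cycle, in a fixed Borel linear order of the edges, form a Borel set. Deleting them leaves an acyclic Borel graph with the same components, so $E$ is treeable.

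Fix $x\in G$, and let $S_n$ be the set of points at distance $n$ from $x$ in this acyclic graph. An edge of $\mathcal H$ inside $S_n$ must be a deleted edge, so there is at most one. After removing at most two points, $S_n$ is therefore an analytic set with no edges, and $S_n\in I$ by Claim \ref{edge}. Hence $[x]_E=\bigcup_nS_n\in I$. Finally, Claim \ref{edge} gives two distinct equivalent points in every condition below $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{analytic}, (1) implies (2), and (2) trivially implies (3). By Proposition \ref{treeable}, (3) implies (1).
\end{proof}

\begin{proof}[Proof of Proposition \ref{examples}]
Let $X=\Omega\cap r^\omega$. For $k<r$, let $Q_k$ be the countable dense set of elements of $X$ which are eventually equal to $k$. Let $J_r$ be generated by the closed sets which are disjoint from at least one $Q_k$. The generators are nowhere dense, so $X\notin J_r$. They form a hereditary Borel family of compact sets, so $J_r$ is $\mathbf{\Pi}^1_1$ on $\mathbf{\Sigma}^1_1$ by \cite[Theorem 35.38]{kechris}. The sets $X\cap N_{k,u}$ are generators, so the generic point is $r$-block splitting.

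Let $G$ be $J_r$-perfect, and let $f$ be a continuous map from $G$ to a compact metric space, with all fibers in $J_r$. If $V\subseteq G$ is nonempty and open and $k<r$, then $\cl(V)$ contains some $x\in Q_k$. Take a sequence in $V$ converging to $x$ along which $f$ converges, say to $y$. Then $(\{x\},\{y\})$ is an anchor for $V$. We call such an anchor a \emph{$k$-anchor}.

Fix a sequence $\langle k(m):m<\omega\rangle$ which takes each value below $r$ infinitely often, and apply Lemma \ref{fusion} with a $k(m)$-anchor for each pair $(V,m)$. By (ii), in any cover of the resulting set $C$ by countably many closed sets, one of the sets meets every $Q_k$. So $C$ is a condition, and $f$ is 1-1 on it. By Lemma \ref{half}, $P_{J_r}$ adds no Cohen reals.

Finally, let $r$ be finite and suppose that $f$ reads an $(r+1)$-block splitting real. Passing to a dense $\gdelta$ subset of $G$, we may assume that no value of $f$ is eventually constant. For $k<r$ and $j\leq r$, call $V$ \emph{$(k,j)$-good} if it has a $k$-anchor $(\{x\},\{y\})$ such that $y$ is not eventually equal to any number other than $j$. Each $V$ is $(k,j)$-good for some $j$, and open supersets of $(k,j)$-good sets are $(k,j)$-good. So, after passing to an open subset of $G$ finitely many times, we find numbers $j_k\leq r$ such that every $V$ is $(k,j_k)$-good for every $k<r$.

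Build the condition $C$ as above from the corresponding anchors, and pick $j\leq r$ different from all $j_k$. By (iii), the compact set $\cl(f''C)$ contains no sequence eventually equal to $j$. Hence $C\subseteq f^{-1}(N_{j,u})$ for some $u$, a contradiction.
\end{proof}

\section{The ideal $I^*$ and calibrated ideals}\label{sec:closure}

We begin with a test for the absence of $2$-block splitting reals.

\begin{lemma}\label{test}
Let $I$ be generated by closed sets. Suppose that whenever $c:G\to\cantor$ reads a $2$-block splitting real, the set $G$ has an anchor $(L,N_{k,u})$ with $L\notin I$ and $k<2$. Then $P_I$ adds no $2$-block splitting reals.
\end{lemma}

\begin{proof}
Suppose that $c:G\to\cantor$ reads one. Passing to a dense $\gdelta$ subset, we may assume that no value of $c$ is eventually constant. The hypothesis applies to each nonempty open $V\subseteq G$. Either every $V$ has such an anchor with $k=0$, or some $V$ has none, and then all its nonempty open subsets have one with $k=1$. So we may assume that a single $k$ works for all $V$.

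Lemma \ref{fusion} now gives a condition $C\subseteq G$. By (iii), the compact set $\cl(c''C)$ contains no sequence eventually equal to $k$. Hence $C\subseteq c^{-1}(N_{k,u})$ for some $u$, a contradiction.
\end{proof}

For a continuous $f:G\to\cantor$, let $\Phi_f$ be the closure of the graph of $f$ in $X\times\cantor$. By compactness of $\cantor$, the projection of $\Phi_f$ to $X$ is $\cl(G)$. For $x\in\cl(G)$ let $\hat f(x)$ be the lexicographically least $y$ with $(x,y)\in\Phi_f$. The function $\hat f$ is Borel. If $N$ is closed, $f^{-1}(N)$ is nowhere dense in $G$, and $L$ is a nonempty set such that each $x\in L$ has some $y\in N$ with $(x,y)\in\Phi_f$, then $(L,N)$ is an anchor for $G$.

\begin{proof}[Proof of Theorem \ref{transfer}]
Here $I$ is arbitrary, and we apply the earlier results to $I^*$. We use two observations. The closure of an $I^*$-perfect set is a condition in $P_I$, and every $I$-positive set is $I^*$-positive.

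For (1), suppose that $P_{I^*}$ adds a Cohen real, and let $f:G\to\cantor$ be given by Lemma \ref{half}. Take a nonempty open $V\subseteq G$ and put $h=\widehat{f\har V}$. The condition $\cl(V)\in P_I$ forces that $h(\dot g)$ is not a Cohen real. So there is a closed nowhere dense $N$ such that $L=h^{-1}(N)$ is not in $I$. Since $f^{-1}(N)\in I^*$, the pair $(L,N)$ is an anchor for $V$. By Lemma \ref{fusion}, $f$ is 1-1 on an element of $P_{I^*}$, contrary to its choice. Thus $P_{I^*}$ adds no Cohen reals, and Theorem \ref{cohen} applies.

For (2), let $c:G\to\cantor$ read a $2$-block splitting real for $I^*$. The condition $\cl(G)\in P_I$ forces that $\hat c(\dot g)$ is not $2$-block splitting. So $L=\hat c^{-1}(N_{k,u})$ is not in $I$ for some $k<2$ and $u$, and $(L,N_{k,u})$ is an anchor for $G$. By Lemma \ref{test}, $P_{I^*}$ adds no $2$-block splitting reals. Hence it adds no $\omega$-block splitting reals, and Theorem \ref{main} applies.
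\end{proof}

The division into cases in the last proof is adapted from \cite[Section 3]{pz2}.

\begin{proof}[Proof of the Corollary]
By Theorem \ref{main}, it is enough to verify the hypothesis of Lemma \ref{test}. Let $c:G\to\cantor$ read a $2$-block splitting real. For each of the countably many $y\in\cantor$ which are eventually $0$, consider the compact set $K_y=\{x:(x,y)\in\Phi_c\}$.

If some $K_y$ is not in $I$, choose $u$ with $y\in N_{1,u}$. Then $(K_y,N_{1,u})$ is an anchor for $G$. Otherwise, calibration gives a compact $L\subseteq\cl(G)$ which is not in $I$ and is disjoint from all $K_y$. The compact set $\{y:\exists x\in L\ (x,y)\in\Phi_c\}$ contains no sequence which is eventually $0$, so it lies in some $N_{0,u}$. Then $(L,N_{0,u})$ is an anchor for $G$.
\end{proof}

The $K_\sigma$ case of Proposition \ref{orbit} uses compactness to see that the sets $F_m$ are closed. This leaves the following case undecided.

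\begin{question}
Suppose that $I$ is generated by closed sets and $P_I$ adds no Cohen reals. Must $I$ have total canonization for $\mathbf{F}_\sigma$ equivalence relations on arbitrary Polish spaces?
\end{question}

\begin{thebibliography}{9}

\bibitem{kw} A. Kamburelis and B. W\k{e}glorz, \emph{Splittings}, Arch. Math. Logic 35 (1996), 263--277.

\bibitem{ksz} V. Kanovei, M. Sabok and J. Zapletal, \emph{Canonical Ramsey Theory on Polish Spaces}, Cambridge Tracts in Mathematics 202, Cambridge University Press, 2013.

\bibitem{kechris} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem{mycielski} J. Mycielski, \emph{Independent sets in topological algebras}, Fund. Math. 55 (1964), 139--147.

\bibitem{pz1} R. Pol and P. Zakrzewski, \emph{On Borel mappings and $\sigma$-ideals generated by closed sets}, Adv. Math. 231 (2012), 651--663.

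\bibitem{pz2} R. Pol and P. Zakrzewski, \emph{On Borel maps, calibrated $\sigma$-ideals and homogeneity}, arXiv:1706.04773.

\bibitem{sz} M. Sabok and J. Zapletal, \emph{Forcing properties of ideals of closed sets}, J. Symbolic Logic 76 (2011), 1075--1095. Numbering refers to arXiv:1001.2819.

\bibitem{solecki} S. Solecki, \emph{Covering analytic sets by families of closed sets}, J. Symbolic Logic 59 (1994), 1022--1031.

\bibitem{zapletal} J. Zapletal, \emph{Forcing Idealized}, Cambridge Tracts in Mathematics 174, Cambridge University Press, 2008.

\end{thebibliography}

\end{document}
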